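\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{fone}{Theorem 1 (Formal Version)}
\newtheorem*{ftwo}{Theorem 2 (Formal Version)}
\newtheorem*{fthree}{Theorem 3 (Formal Version)}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\epsilon}

\title{The Classical Complexity of Singular Value Transformation\\ for Sparse Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum-inspired algorithms simulate the quantum singular value transformation
with polynomial overhead when the input has small Frobenius norm. For sparse
matrices, the setting of the HHL algorithm, the overhead is exponential and its
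rate has been unknown. We determine this rate. Let $A$ be an $s$-sparse Hermitian
matrix of norm at most one, and let $f$ have approximate degree $d$. Up to
polynomial factors, our classical algorithms estimate an entry of $f(A)$ in time
$(s-1)^{d/4}$, a coordinate of $f(A)b$ in time $(s-1)^{d/3}$, and an overlap
$u^*f(A)b$ in time $(s-1)^{d/2}$. They sample from a column of $f(A)$ in time
$(s-1)^{d/2}$ and from $f(A)b$ in time $(s-1)^d$. In the query model, all five
exponents are optimal for every continuous $f$ as $s$ grows. At inverse-polynomial
accuracy, the three estimation algorithms are optimal up to polynomial factors
for every $s\ge3$. For entries, the exponent was previously known only to lie
between $1/6$ and $1/2$. The algorithms rest on a general fact: query access to
the solution of a sparse, well-conditioned linear system yields sampling access
to it.
\end{abstract}

\section{Introduction}

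\noindent{\bf Background.}
The HHL algorithm \cite{HHL} and its generalization, the quantum singular value
transformation \cite{GSLW}, apply a function to an exponentially large matrix in
time polynomial in the degree of the function. They are used with two main kinds
of input: matrices of small Frobenius norm stored in QRAM, and sparse matrices.
To know the size of the quantum speedup, one has to know the cost of the best
classical algorithm for each kind.

For the first kind this question has largely been answered. Following Tang
\cite{Tang}, Jethwani, Le Gall and Singh \cite{JLS} and Chia et al.\ \cite{CGL}
showed that the classical overhead is polynomial for all smooth functions. Bakshi
and Tang \cite{BT} made the dependence on the Frobenius norm quartic, and
Chakrabarti, Herman, Kim and Ozgul \cite{CHKO} recently proved that the fourth
power is necessary.

For sparse matrices the speedup is exponential, and the known bounds are far
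apart. Let $s$ be the sparsity and $d$ the degree. The algorithm of Gharibian and
Le Gall \cite{GL} explores a ball of radius $d$ in the graph of the matrix, at
cost about $s^d$. For a single entry, one can lower this to $s^{d/2}$ by growing
two balls that meet in the middle. In the other direction, Montanaro and Shao
\cite{MS} proved that about $(s/2)^{d/6}$ queries are needed for every continuous
function. We are not aware of better general bounds on either side.

\vspace{2mm}
\noindent{\bf Singular value transformation.}
We work with a Hermitian matrix $A$ and the usual matrix function $f(A)$. This
covers the transformation $\Phi_f(B^*)b$ of \cite{JLS} for an arbitrary matrix
$B$: that vector is the lower block of $f(A)(b,0)$, where
$A=\left(\begin{smallmatrix}0&B\\B^*&0\end{smallmatrix}\right)$ and $f$ is
extended to an odd function.

There are two kinds of task, estimating $u^*f(A)b$ and sampling from $f(A)b$. The
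cost turns out to depend on whether the vectors are basis vectors. Give a vector
weight $w=2$ if it is promised to be a standard basis vector, and weight $w=1$ if
it is a general vector with sampling and query access. Let $W$ be the total weight
of the vectors in the task.
\begin{center}
\begin{tabular}{lcc}
\hline
Task & $W$ & Classical complexity\\
\hline
Estimate an entry $f(A)_{ij}$ & 4 & $s^{d/4}$\\
Estimate a coordinate $(f(A)b)_i$ & 3 & $s^{d/3}$\\
Estimate an overlap $u^*f(A)b$ & 2 & $s^{d/2}$\\
Sample from a column $f(A)e_j$ & 2 & $s^{d/2}$\\
Sample from $f(A)b$ & 1 & $s^{d}$\\
\hline
\end{tabular}
\end{center}
The second and the last rows are the two tasks that \cite{JLS} solves for small
Frobenius norm. A quantum computer solves all five in time polynomial in $s$, $d$,
the inverse accuracy and the logarithm of the dimension \cite{GSLW}.

\vspace{2mm}
\noindent{\bf Our results.}
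We prove the last column of the table. Here $d$ is the approximate degree of $f$;
the precise accuracy parameters are given in Section~\ref{sec:main}.

\begin{theorem}[Informal Version]\label{th1}
Each of the five tasks has a classical algorithm with running time $(s-1)^{d/W}$,
up to polynomial factors.
\end{theorem}

\begin{theorem}[Informal Version]\label{th2}
For every continuous $f$ and every $s\ge5$, each of the five tasks requires
$((s-1)/4)^{d/W}$ classical queries, up to polynomial factors. This holds at
constant accuracy and in dimension $s^{O(d)}$.
\end{theorem}

\begin{theorem}[Informal Version]\label{th3}
For every continuous $f$ and every $s\ge3$, each of the three estimation tasks
requires $(s-1)^{d/W}$ classical queries at inverse-polynomial accuracy, up to
polynomial factors.
\end{theorem}

Thus an entry of $f(A)$ costs only the fourth root of the size of the ball on
which it depends, and no less. Appendix~\ref{app:B} derives two consequences.
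\begin{itemize}
\item Estimating a transition amplitude of $e^{iAt}$ to accuracy $t^{-4}$ takes
$(s-1)^{(1/4+o(1))t}$ queries, for each fixed $s\ge3$.
\item For sparse linear systems with condition number $\kappa$, each task takes
$(1/\eps)^{(1/W+o(1))\kappa\ln s}$ queries, when $s,\kappa\to\infty$ and
$\ln\kappa=o(\ln(1/\eps))$.
\end{itemize}

Some gaps remain. For the sampling tasks, and at constant accuracy, our bounds
differ by a factor of up to $4^{d/W}$. The matrices used for Theorem~\ref{th3}
have dimension doubly exponential in $d$. All lower bounds are in the query
model.

\vspace{2mm}
\noindent{\bf Overview of our approach.}
An entry of a polynomial of degree $d$ reduces to inner products of vectors such
as $T_{d/2}(A)e_i$ and $T_{d/2}(A)e_j$, where $T_k$ is a Chebyshev polynomial.
These vectors have about $s^{d/2}$ nonzero coordinates, but we need not write them
down. It is enough to query both and to sample from one. A single coordinate can
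itself be computed by meeting in the middle, at cost $s^{d/4}$.

The difficulty is to sample. Rejection sampling from one degree to the next can
lose a factor of order $s$ at every step. We instead view the whole Chebyshev
recurrence as one sparse linear system, and run a random walk on its graph with
conductances computed from the solution. The bound on the condition number turns
into a Poincar\'e inequality, so the walk mixes in polynomial time
(Lemma~\ref{lem:walk}).

For the lower bounds we join two structures by a random matching and hide a sign
on the matching edges. An algorithm learns nothing about the sign until two parts
of its exploration collide, and the birthday bound gives the exponents. The
matrix must have norm at most one while carrying a large amplitude across the
matching. For Theorem~\ref{th2} we achieve this with unitary butterfly networks.
For Theorem~\ref{th3} we use regular trees, with a matching sparse enough that the
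norm does not exceed that of the infinite tree.

\vspace{2mm}
\noindent{\bf Related work.}
Estimating inner products from samples and queries goes back to Van den Nest
\cite{VdN} and Tang \cite{Tang}. Reductions from sampling to computing amplitudes
are known for quantum circuits and for gapped ground states \cite{BGL,BCGL}.
Lemma~\ref{lem:walk} is in the same spirit, with a discrete-time chain that needs
no bound on ratios of amplitudes. The use of tridiagonal matrices to handle an
arbitrary function is due to Montanaro and Shao \cite{MS}. Our collision arguments
follow the lower bound for welded trees \cite{CCD}, which Gr{\o}nlund and Larsen
\cite{GrL} have applied to linear systems. The norm bound in
Section~\ref{sec:tree} is a form of Grigorchuk's cogrowth criterion \cite{Gri}.
The two sampling lower bounds combine the method of \cite{MS} with the hardness
of Fourier sampling \cite{AC}.

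\section{Preliminaries}

\subsection{Notations and conventions}
We write $\|\cdot\|$ for the Euclidean and spectral norms. For a nonzero vector
$x$, let $\PP_x(v)=|x_v|^2/\|x\|^2$. We use the standard inequality
\begin{equation}\label{eq:tv}
\|\PP_x-\PP_y\|_{TV}\le 2\|x-y\|/\|x\|.
\end{equation}
Throughout, $f\colon[-1,1]\to\C$ is continuous, $|f|\le1$, and $\eps\in(0,1)$. The
approximate degree $\deg_\eps(f)$ is the least degree of a polynomial within
$\eps$ of $f$ on $[-1,1]$. We always write $r=s-1$.

The Chebyshev polynomials $T_k$ and $U_k$ of the first and second kind satisfy
$|T_k|\le1$ and $|U_k|\le k+1$ on $[-1,1]$, and
\begin{equation}\label{eq:prod}
T_{i+j}=2T_iT_j-T_{|i-j|}.
\end{equation}
If $p=\sum_kc_kT_k$, then $|c_k|\le2\max_{[-1,1]}|p|$.

\subsection{Access to the input}
The matrix $A\in\C^{N\times N}$ is Hermitian, has norm at most one, and has at
most $s$ nonzero entries in each row. A query to $A$ returns the nonzero entries
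of one row, sorted by position. The vectors $u$ and $b$ have unit norm. A query
to $b$ returns a chosen coordinate or a sample from $\PP_b$, and likewise for
$u$. Arithmetic has unit cost, and our algorithms are given an approximating
polynomial for $f$.

\emph{Estimation} means returning a number within $\eps$ of $u^*f(A)b$ with
probability at least $2/3$; here $W=w(u)+w(b)$. \emph{Sampling} means returning an
index with distribution $\PP_y$ for some nonzero $y$ with $\|y-f(A)b\|\le\eps$;
here $W=w(b)$. This is the guarantee obtained by measuring the output of the
quantum algorithm, and \eqref{eq:tv} converts it to total variation distance.

\subsection{Two tools for lower bounds}

\begin{proposition}[\cite{AC}]\label{prop:fourier}
There is a constant $c_0>0$ for which the following holds. A randomized algorithm
that queries $g\colon\{0,1\}^n\to\{\pm1\}$ and samples within total variation
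distance $c_0$ from the distribution $z\mapsto\hat g(z)^2$ makes $\Omega(2^n)$
queries.
\end{proposition}

The next lemma is a variant of a construction in \cite{MS}. It is proved in
Appendix~\ref{app:A}.

\begin{lemma}\label{lem:jacobi}
Let $\Lambda\subseteq[-1,1]$ be compact and let $f$ be continuous on $\Lambda$.
Suppose that no polynomial of degree less than $D$ is within $E>0$ of $f$ on
$\Lambda$. Then there is a real symmetric tridiagonal matrix $J$, indexed by
$\{0,\dots,D\}$, with spectrum in $\Lambda$ and $|f(J)_{D,0}|>E/2$.
\end{lemma}

Given unitaries $V_1,\dots,V_D$, let $A$ be the Hermitian block tridiagonal matrix
with blocks $A_{t,t}=J_{t,t}I$ and $A_{t,t-1}=J_{t,t-1}V_t$. It is conjugate to
$J\otimes I$ by the block diagonal matrix with blocks $V_t\cdots V_1$. Hence its
spectrum lies in $\Lambda$, and
\begin{equation}\label{eq:embed}
f(A)_{D,0}=f(J)_{D,0}\,V_D\cdots V_1 .
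\end{equation}
If each $V_t$ has at most $q$ nonzero entries in each row and column, then $A$ is
$(2q+1)$-sparse.

\section{Formal Versions and Proofs of the Main Theorems}\label{sec:main}

\begin{fone}
Let $s\ge3$ and $d=\max\{1,\deg_{\eps/2}(f)\}$. Each of the five tasks can be
solved with $(s-1)^{d/W}\poly(s,d,1/\eps)$ queries. The running time is larger by
a factor $\poly(\log N)$ at most.
\end{fone}

\begin{ftwo}
There are absolute constants $c,C>0$ for which the following holds. Let $s\ge5$,
let $q$ be the largest power of two with $2q+1\le s$, and let
$\Delta=\deg_{C\eps}(f)$. Every classical algorithm for any of the five tasks
makes at least $\lfloor c\,\eps^2q^{\Delta/W}/s^2\rfloor$ queries on some input of
dimension $s^{O(\Delta)}$.
\end{ftwo}

\begin{fthree}
Let $s\ge3$, $d=\deg_\eps(f)\ge1$ and $\Delta=\deg_{17(sd)^3\eps}(f)$. Every
classical algorithm for any of the three estimation tasks makes at least
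$\lfloor(s-1)^{\Delta/W}/(200s^3d)\rfloor$ queries on some input.
\end{fthree}

Section~\ref{sec:walk} constructs the sampler, and Section~\ref{sec:core} uses it
to prove Theorem~\ref{th1}. Section~\ref{sec:hide} gives the argument shared by the
two lower bounds, which are completed in Sections~\ref{sec:butterfly}
and~\ref{sec:tree}.

\subsection{From queries to samples}\label{sec:walk}

\begin{lemma}\label{lem:walk}
Let $M$ have at most $s$ nonzero entries in each row and column, with
$\|M\|\le1$ and $\|M^{-1}\|\le\kappa$. Let $\|b\|=1$ and $x=M^{-1}b$. Suppose that
we can list the nonzero positions of any row or column of $M$, sample from and
query $b$, and query $x$. Then we can
\begin{enumerate}
\item sample within total variation distance $\delta$ of $\PP_x$, using
$\poly(s,\kappa,\log(1/\delta))$ operations;
\item estimate $\|x\|^2$ within a factor $1\pm\gamma$ with probability $0.99$,
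using $\poly(s,\kappa,1/\gamma)$ operations.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $i\sim j$ if $i\ne j$ and at least one of $M_{ij},M_{ji}$ is nonzero. Each
index has at most $2s$ neighbors. Give the edge $ij$ conductance
$|x_i|^2+|x_j|^2$, and add a loop of conductance $|x_i|^2$ at $i$. Add a new vertex
$o$, joined to each $i$ with conductance $|b_i|^2$. The total conductances are
$\rho(o)=1$ and
\[
\rho(i)=|b_i|^2+|x_i|^2+\sum_{j\sim i}\bigl(|x_i|^2+|x_j|^2\bigr).
\]
Since $1\le\|x\|\le\kappa$, their sum $Z$ satisfies
$Z\le2+(4s+1)\|x\|^2\le7s\|x\|^2\le7s\kappa^2$.

Consider the lazy random walk on this network, restricted to the vertices with
$\rho>0$. It is reversible with stationary distribution $\rho/Z$. A step from $o$
takes one sample from $\PP_b$, and any other step takes $O(s)$ queries.

Let $\phi$ be a real function on the vertices with $\phi_o=0$. Its energy is
\[
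\EE(\phi)=\sum_i|b_i|^2\phi_i^2+
\sum_{\{i,j\}:\,i\sim j}\bigl(|x_i|^2+|x_j|^2\bigr)(\phi_i-\phi_j)^2 .
\]
Let $\phi x$ be the coordinatewise product. From $Mx=b$ we get
\[
\bigl(M(\phi x)\bigr)_i=\phi_ib_i+\sum_{j\sim i}M_{ij}(\phi_j-\phi_i)x_j .
\]
The rows of $M$ have norm at most one. By the Cauchy--Schwarz inequality, the last
sum has squared modulus at most $\sum_{j\sim i}(\phi_j-\phi_i)^2|x_j|^2$. Summing
over $i$ gives $\|M(\phi x)\|^2\le2\EE(\phi)$, and therefore
\[
\|\phi x\|^2\le2\kappa^2\EE(\phi).
\]
Using $\phi_i^2|x_j|^2\le2\phi_j^2|x_j|^2+2(\phi_i-\phi_j)^2|x_j|^2$, we obtain
\[
\sum_i\rho(i)\phi_i^2\le(6s+1)\|\phi x\|^2+2\EE(\phi)\le16s\kappa^2\,\EE(\phi).
\]
The variance of a function is at most its mean squared deviation from its value at
$o$. So the lazy walk has spectral gap at least $1/(32s\kappa^2)$. The vertex $o$
has stationary mass $1/Z\ge1/(7s\kappa^2)$. Started at $o$, the walk is thus within
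$\delta'$ of stationarity after $O(s\kappa^2\log(s\kappa/\delta'))$ steps.

Run the walk for this long. Reject if it ends at $o$, and accept an endpoint $i$
with probability $|x_i|^2/\rho(i)$. At stationarity, the acceptance probability is
$\|x\|^2/Z\ge1/(7s)$, and an accepted index has distribution $\PP_x$. Making
$O(s\log(2/\delta))$ attempts with a sufficiently small $\delta'$ proves the first
claim.

For the second claim, $\|x\|^2$ is the stationary acceptance probability divided
by the stationary mass of $o$. Both are at least $1/(7s\kappa^2)$, so both can be
estimated by repetition.
\end{proof}

\subsection{Core procedure and proof of Theorem~\ref{th1}}\label{sec:core}

\begin{lemma}\label{lem:cheb}
For $k\ge1$, let $x=(T_0(A)b,\dots,T_k(A)b)$. A coordinate of $x$ can be computed
at cost $r^{k/w(b)}\poly(s,k)$. The two operations of Lemma~\ref{lem:walk} can be
performed on $x$ at this cost times $\poly(s,k,\log(1/\delta))$ and
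$\poly(s,k,1/\gamma)$, respectively.
\end{lemma}

\begin{proof}
A ball of radius $j$ in the graph of $A$ has at most $1+sjr^{j-1}$ vertices. The
Chebyshev recurrence therefore computes $T_j(A)e_v$ at cost $r^j\poly(s,j)$. Taking
the inner product with $b$ gives $(T_j(A)b)_v$. If $b=e_i$, we use \eqref{eq:prod}
instead:
\[
T_j(A)_{vi}=2\bigl(T_{\lceil j/2\rceil}(A)e_v\bigr)^*
\bigl(T_{\lfloor j/2\rfloor}(A)e_i\bigr)-T_{j\bmod2}(A)_{vi}.
\]
This costs $r^{j/2}\poly(s,j)$.

Define a block matrix $M$ by $(Mx)_0=x_0$, $(Mx)_1=x_1-Ax_0$, and
$(Mx)_t=x_t-2Ax_{t-1}+x_{t-2}$ for $2\le t\le k$. Our vector solves
$Mx=(b,0,\dots,0)$. The matrix $M$ has at most $s+2$ nonzero entries in each row
and column, and $\|M\|\le4$. The solution of $Mx=g$ is
\[
x_t=T_t(A)g_0+\sum_{j=1}^tU_{t-j}(A)g_j .
\]
Summing over block diagonals gives $\|M^{-1}\|\le(k+1)^2$. Now apply
Lemma~\ref{lem:walk} to $M/4$.
\end{proof}

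Let $p=\sum_{k\le d}c_kT_k$ be within $\eps/2$ of $f$, so that $|c_k|\le4$. Put
$d_u=\lceil dw(u)/W\rceil$ and $d_b=\lceil dw(b)/W\rceil$, and let $d_1$ be the
larger of the two. For $d_1<k\le d$, substitute
$T_k=2T_{d_1}T_{k-d_1}-T_{2d_1-k}$. This gives
\begin{equation}\label{eq:split}
p=\sum_{i\le d_u}\sum_{j\le d_b}c_{ij}T_iT_j,\qquad\sum_{i,j}|c_{ij}|\le12(d+1).
\end{equation}

\begin{center}
\fbox{\parbox{0.93\textwidth}{
{\bf Algorithm 1.} Estimating $u^*p(A)b$.
\begin{enumerate}
\item Define, without computing them, the vectors $x$ and $y$ with blocks
$x_j=T_j(A)b$ and $y_j=\sum_i\overline{c_{ij}}\,T_i(A)u$, for $0\le j\le d_b$.
\item Compute an estimate $\nu$ of $\|x\|^2$ by Lemma~\ref{lem:cheb}.
\item Draw $n$ approximate samples from $\PP_x$ by Lemma~\ref{lem:cheb}.
\item Return $\nu$ times the average of $\overline{y_v/x_v}$ over the sampled
indices $v$.
\end{enumerate}}}
\end{center}

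\begin{proof}[Proof of Theorem~\ref{th1}]
\emph{Estimation.} By \eqref{eq:split} we have $u^*p(A)b=y^*x$,
$\|y\|\le12(d+1)$ and $\|x\|^2\le d+1$. Under $\PP_x$, the variable
$\|x\|^2\,\overline{y_v/x_v}$ has mean $y^*x$ and second moment at most
$\|x\|^2\|y\|^2$. So $n=\poly(d,1/\eps)$ exact samples give error $\eps/4$ with
probability $0.9$.

Take $\delta=1/(100n)$, so that all the approximate samples can be coupled to
exact ones with probability $0.99$. Take $\gamma=\eps/\poly(d)$, so that using
$\nu$ in place of $\|x\|^2$ adds error at most $\eps/4$. The total error with
respect to $u^*f(A)b$ is then at most $\eps$ with probability at least $2/3$. Both
$d_b/w(b)$ and $d_u/w(u)$ are at most $d/W+1$, so Lemma~\ref{lem:cheb} gives the
stated cost.

\emph{Sampling.} Let $x=(T_j(A)b)_{j\le d}$ and $z=p(A)b=\sum_jc_jx_j$. Draw a
pair $(j,v)$ from $\PP_x$, and accept $v$ with probability
\[
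\frac{|z_v|^2}{\sum_k|c_k|^2\,\sum_k|(x_k)_v|^2}\le1 .
\]
An accepted index has distribution $\PP_z$, and acceptance has probability at
least $\|z\|^2/\poly(d)$. Make $\poly(d,1/\eps)$ attempts with sufficiently
accurate samples, and return an arbitrary index if all of them fail. Let $\mu$ be
the output distribution.

If $\|z\|\ge\eps/4$, then $\mu$ is within $\eps^2/32$ of $\PP_z$. Let $y$ have the
phases of $z$ and the moduli $\|z\|\sqrt{\mu(v)}$. Then $\PP_y=\mu$ and
\[
\|y-z\|^2\le2\|z\|^2\,\|\mu-\PP_z\|_{TV}\le\eps^2/4 .
\]
If $\|z\|<\eps/4$, take any $y$ of norm $\eps/4$ with $\PP_y=\mu$. In both cases
$\|y-f(A)b\|\le\eps$. The cost again follows from Lemma~\ref{lem:cheb}.
\end{proof}

\subsection{Hiding a sign behind a random matching}\label{sec:hide}

A \emph{side} is a real symmetric matrix, viewed as a weighted graph, with two
disjoint sets of marked vertices: the \emph{terminals} and $P$ \emph{ports}. Fix a
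left side and a right side, with $n_0$ vertices in total, and a real number
$\omega$. Let $b$ and $u$ be the normalized indicator vectors of the left and
right terminals. For $\sigma\in\{\pm1\}$, we form a random matrix $A_\sigma$ in
three steps.
\begin{enumerate}
\item Join the left and right ports by a uniformly random perfect matching, with
edges of weight $\sigma\omega$.
\item Give each non-terminal vertex an independent random sign, and multiply its
row and its column by that sign.
\item Give the terminals fixed indices in $[N]$, where $N=3Pn_0$. Give the other
vertices distinct random indices. Each remaining index is padding, with diagonal
entry $1$ and no other entry.
\end{enumerate}
Steps 2 and 3 do not change $u^*f(A_\sigma)b$. The vectors $u$ and $b$ are fixed, so
only queries to $A_\sigma$ matter.

We compare this matrix with an \emph{ideal experiment}. Start from one
\emph{original} copy of each side. Whenever the matching edge at a port is
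requested for the first time, join that port to a uniformly random port of a
\emph{new copy} of the opposite side. All vertices except the original terminals
receive fresh random signs. When first seen, they receive random indices that
have not been seen or queried before. A query to an unseen index is answered as
padding.

A vertex is \emph{discovered} if it is an original terminal or occurs in an
answer. A \emph{collision} occurs if two discovered vertices, in different copies,
are copies of the same vertex.

\begin{lemma}\label{lem:hide}
Let $\sigma$ be uniform. An algorithm making $m\le P$ queries to $A_\sigma$ guesses
$\sigma$ with probability at most $\frac12+\frac mP+\Pr[\text{collision}]$, where
the last probability is taken in the ideal experiment.
\end{lemma}

\begin{proof}
Reveal $A_\sigma$ as the algorithm runs. A query to an unseen index hits a vertex
with probability at most $n_0/(N-n_0-m)\le1/P$.

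When a new matching edge is revealed, its other endpoint is uniform among the
unmatched ports in the real experiment, and among all ports in the ideal one.
Matched ports have been discovered. So the real endpoint is at least as likely to
be undiscovered as the ideal one, and in both experiments an undiscovered endpoint
is uniform among the undiscovered ports. The signs and indices of new vertices
have the same law in both. Hence the experiments can be coupled to agree until an
index is guessed or a collision occurs.

In the ideal experiment the copies form two trees, rooted at the originals.
Changing the sign of one joining edge is the same as flipping the signs of all
vertices in all copies below it. These signs are uniform. Thus the law of the
answers does not depend on the signs placed on the joining edges, and in
particular it does not depend on $\sigma$.
\end{proof}

In both applications we fix an integer $k$ and give the left and right sides the
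depths $n_L=w(b)k$ and $n_R=w(u)k$. A side of depth $2k$ will have a single
terminal, as the promise of a basis vector requires.

\subsection{Butterflies and proof of Theorem~\ref{th2}}\label{sec:butterfly}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $C=\max\{6,8/c_0\}$. For each $1\le D\le\Delta$, Lemma~\ref{lem:jacobi} gives a
matrix $J$ such that $a=f(J)_{D,0}$ satisfies $|a|>C\eps/2$. Let
$F=\{0,1\}^{\log_2q}$, viewed as a vector space over the field with two elements.
On a power of $F$, let $H_t$ be the normalized Walsh--Hadamard transform of the
$t$-th coordinate. We may assume $\Delta>W$, since otherwise the stated bound is
zero for small $c$.

\emph{Estimation.} Let $k=\lfloor(\Delta-1)/W\rfloor$, $D=Wk+1$ and $G=F^{2k}$. A
side of depth $n$ has layers $0,\dots,n$, each a copy of $G$, and $H_t$ joins
layer $t-1$ to layer $t$. Its ports are the $P=q^{2k}$ vertices of layer $n$. Its
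terminals are the $q^{2k-n}\le q^k$ vertices of layer $0$ whose first $n$
coordinates vanish. The product $H_n\cdots H_1$ sends the normalized indicator of
the terminals to the uniform vector on the ports.

Apply \eqref{eq:embed} to the sequence
\[
H_1,\dots,H_{n_L},\quad\sigma\Pi,\quad H_{n_R},\dots,H_1,
\]
where $\Pi$ is a random permutation matrix. With the weights supplied by $J$, this
is Step~1 of Section~\ref{sec:hide}. The matrix is $s$-sparse and
$u^*f(A_\sigma)b=\sigma a$. An estimate with error $\eps$ therefore reveals
$\sigma$.

We now bound the probability of a collision. For $\alpha,\beta\in G$, let the
translation $\theta_{\alpha,\beta}$ add
$(\beta_1,\dots,\beta_t,\alpha_{t+1},\dots,\alpha_{2k})$ to each vertex of layer
$t$. It preserves adjacency. It multiplies the weight of the edge between
$(t-1,v)$ and $(t,v')$ by $\chi(t-1,v)\chi(t,v')$, where
\[
\chi(t,v)=(-1)^{\sum_{j\le t}\alpha_j\cdot(v_j+\beta_j)+\sum_{j>t}\beta_j\cdot v_j}.
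\]
The random vertex signs absorb these factors, and the signs of the joining edges
are immaterial by the proof of Lemma~\ref{lem:hide}. A uniform translation sends
any fixed vertex to a uniform vertex of its layer.

We may therefore run the ideal experiment by entering each new copy at its port
$0$. Only afterwards do we draw an independent translation for each new copy,
which determines the vertices it represents. Any two discovered vertices in
different copies then collide with probability at most $1/P$.

With $m$ queries, at most $K=sm$ vertices are discovered besides the original
terminals. The collision probability is at most $K(K+2q^k)/q^{2k}$. If
$m\le q^k/(100s)$, Lemma~\ref{lem:hide} bounds the success probability by a number
below $2/3$. Since $q^k\ge q^{\Delta/W}/s$ and $N=3(D+1)P^2$, the claim follows.

\emph{Sampling.} Suppose first that $w(b)=1$. Take $D=\Delta$ and $V_t=H_t$ on
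$F^D$. Let $b$ be supported on layer $0$, with coordinates $g(v)q^{-D/2}$ for an
unknown sign function $g$.

If $w(b)=2$, take $n=\lfloor\Delta/2\rfloor$ and $D=2n$, and let $b$ be the vertex
$0$ of layer $0$. On $F^n$, use the sequence
$H_1,\dots,H_n,\ H_1\,\mathrm{diag}(g),\ H_2,\dots,H_n$.

In both cases a query is simulated with at most $q$ queries to $g$. By
\eqref{eq:embed}, the last layer of $f(A)b$ equals $a\hat g$. Let
$\|y-f(A)b\|\le\eps$. A sample from $\PP_y$ lies in the last layer with
probability at least $(|a|-\eps)^2/(1+\eps)^2\ge\eps^2$. Conditioned on this, its
distribution is within $2\eps/|a|\le c_0/2$ of $\hat g^2$, by \eqref{eq:tv}. So
$O(\eps^{-2})$ runs solve the problem of Proposition~\ref{prop:fourier}, on a
domain of size $q^{\lfloor\Delta/W\rfloor}$. This gives the stated bound.
\end{proof}

\subsection{Regular trees and proof of Theorem~\ref{th3}}\label{sec:tree}

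\begin{proof}[Proof of Theorem~\ref{th3}]
Let $p$ have degree $d$ and be within $\eps$ of $f$. Let $L$ be the least integer
with $r^L\ge2d$, and put $\eps'=4\eps r^{L+2}\le8ds^3\eps$.

\emph{Choice of the distance.} Define $Q_0=1$ and $Q_j=U_j-U_{j-2}/r$ for $j\ge1$,
with $U_{-1}=0$. Write $p=\sum_{j\le d}\gamma_jQ_j$. Let $D$ be the largest index
with $|\gamma_D|\ge\eps'$, or $0$ if there is none. For $j\ge1$ we have
$|Q_j|\le2j$ on $[-1,1]$. Dropping the terms above $D$ thus leaves an error of at
most $\eps+2d^2\eps'\le17(sd)^3\eps$ with respect to $f$. Hence $D\ge\Delta$.

Write $D-1=Wk+e$ with $0\le e<W$. We will show that more than $r^{k-L}/(100s)$
queries are needed when $k\ge L$. This suffices, because
$r^{k-L}/(100s)\ge r^{\Delta/W}/(200s^3d)$, and because the stated bound is zero
when $k<L$.

\emph{The sides.} A side of depth $n$ starts as $r^{2k-n}$ complete $r$-ary trees
of depth $n$. In each subtree of height $L$, choose one leaf as a port. Each side
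then has $P=r^{2k-L}$ ports. The left terminals are the roots of the left trees.
Each right terminal is joined to the root of its own tree by a path with $e$
edges.

Attach $r$-ary \emph{filler} trees so that every vertex has degree $s$ once the
matching is added. For now the filler trees are infinite. Every edge has weight
$\omega=1/(2\sqrt r)$, apart from the sign $\sigma$ on the matching.

\emph{Non-backtracking paths.} Let $B$ be the signed adjacency matrix, and let
$N_j$ count non-backtracking paths of length $j$, with signs. In an $s$-regular
graph, $N_0=I$ and
\begin{equation}\label{eq:nb}
BN_0=N_1,\qquad BN_1=N_2+sN_0,\qquad BN_j=N_{j+1}+rN_{j-1}\quad(j\ge2).
\end{equation}
It follows that $N_j=r^{j/2}Q_j(\omega B)$.

Give a path of length $j$ the \emph{mass} $r^{-j/2}$. A non-backtracking path that
enters a filler tree never leaves it. Between two consecutive matching edges, a
path therefore climbs from a port to some height $h$ with $L<h\le n$ and descends
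to another port. For a given starting port and a given $h$, there are at most
$r^{h-L}$ such excursions, each of mass $r^{-h}$. The total mass of the excursions
from one port is thus at most
\begin{equation}\label{eq:exc}
nr^{-L}\le1/2 .
\end{equation}

\emph{The norm.} Take all signs positive and fix a vertex $i$. Let
$\phi=\sum_jr^{-j/2}N_je_i$. There are finitely many ports, and each side is a
forest, so \eqref{eq:exc} shows that each coordinate of $\phi$ is finite. The
coordinates are positive on the component of $i$. By \eqref{eq:nb},
\[
B\phi=2\sqrt r\,\phi-\bigl(\sqrt r-1/\sqrt r\bigr)e_i\le2\sqrt r\,\phi .
\]
By the Schur test on each component, every signed subgraph has norm at most
$2\sqrt r$.

Given a query budget $m$, cut the filler trees at depth $m+d+1$. The resulting
finite matrix $A_\sigma$ has norm at most one. The cut affects neither
$u^*p(A_\sigma)b$ nor the answers to $m$ queries.

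\emph{The amplitude.} Every path from a left terminal to a right terminal uses an
odd number of matching edges, so it has sign $\sigma$. Hence
\[
u^*p(A_\sigma)b=\sigma\sum_{j\le d}\gamma_j\mu_j .
\]
Here $\mu_j$ is the total mass of such non-backtracking paths of length $j$,
divided by $\sqrt{r^{2k-n_L}\,r^{2k-n_R}}$.

The shortest paths use one matching edge. They have length $D$, and there are $P$
of them. So
\[
\mu_j=0\quad(j<D),\qquad\mu_D=r^{-L-(1+e)/2}\ge r^{-L-2}.
\]
The paths with $2\ell+1$ matching edges contain $2\ell$ excursions. By
\eqref{eq:exc}, they contribute at most $4^{-\ell}\mu_D$. Thus
$\sum_{j>D}\mu_j\le\mu_D/3$.

An $\eps$-estimate of $u^*f(A_\sigma)b$ therefore differs from
$\sigma\gamma_D\mu_D$ by at most
\[
2\eps+\eps'\mu_D/3<\eps'\mu_D\le|\gamma_D|\mu_D .
\]
It reveals $\sigma$.

\emph{Collisions.} In the ideal experiment, the algorithm explores disjoint
$s$-regular trees rooted at the original terminals. All weights have the same
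modulus, the edge signs are independent and uniform, and the indices are random.
The answers thus give no information about which neighbor is which.

We may generate the answers first. They form an abstract forest with at most
$K=sm$ vertices besides the roots. We then embed this forest, sending the children
of each vertex to its remaining neighbors by a uniform bijection. Each path from a
root becomes a non-backtracking random walk.

After crossing a matching edge, such a walk can cross another only if its next
step leads to the parent of the port. This has probability $1/r\le1/2$. The
expected number of crossings on any one path is therefore at most $2$.

Suppose that $x$ and $x'$ collide. We can name them so that the copy containing
$x'$ is not original and is not an ancestor of the copy containing $x$. Let $\eta$
be the edge of the abstract forest at which the path to $x'$ makes its last
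crossing. Then $x$ is not below $\eta$.

Fix $x$, $x'$ and $\eta$, and let $j$ be the number of steps from the lower end of
$\eta$ to $x'$. Condition on the embedding of everything not below $\eta$, and on
$\eta$ being a crossing. This fixes the vertex $v$ of which $x$ is a copy. The port
reached through $\eta$ is still uniform. At most $2r^j$ ports of the side lie at
distance $j$ from $v$, and the walk from each follows the unique path to $v$ with
probability $r^{-j}$. The conditional probability of this collision is thus at
most $2/P$.

Summing over $\eta$ gives at most $4/P$ for each ordered pair $(x,x')$. There are
at most $2r^k$ original terminals, so
\[
\Pr[\text{collision}]\le4K(K+2r^k)/P .
\]
If $m\le r^{k-L}/(100s)$, this is at most $0.12$, and $m/P\le0.01$.
Lemma~\ref{lem:hide} then bounds the success probability by $0.63<2/3$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:jacobi}}\label{app:A}

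At least one of the real and imaginary parts of $f$, call it $h$, is at distance
$E'>E/2$ from the polynomials of degree less than $D$. Let $g$ be its best
approximation. By Chebyshev's alternation theorem, there are points
$\lambda_0<\dots<\lambda_D$ in $\Lambda$ at which $h-g$ takes the values $\pm E'$
alternately.

Let $\pi$ be the probability measure on these points with $\pi_i$ proportional to
$\prod_{j\ne i}|\lambda_i-\lambda_j|^{-1}$. The $D$-th divided difference of a
polynomial of degree less than $D$ vanishes. So the function
$\lambda_i\mapsto(-1)^i$ is a unit vector of $L^2(\pi)$ orthogonal to all such
polynomials. Up to sign, it is therefore the last of the orthonormal polynomials
$p_0=1,p_1,\dots,p_D$ of $\pi$.

Let $J$ be the matrix of multiplication by $\lambda$ in this basis. It is real,
symmetric and tridiagonal, with eigenvalues $\lambda_i$. Moreover,
\[
|f(J)_{D,0}|=\Bigl|\sum_i(-1)^i\pi_if(\lambda_i)\Bigr|
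\ge\Bigl|\sum_i(-1)^i\pi_i\,(h-g)(\lambda_i)\Bigr|=E'.
\tag*{$\square$}
\]

\section{Hamiltonian simulation and linear systems}\label{app:B}

\noindent{\bf Hamiltonian simulation.}
Fix $s\ge3$, and take $f(x)=e^{itx}$ and $\eps=t^{-4}$. For $k\ge1$, the $k$-th
Chebyshev coefficient of $f$ is $2i^k\mathcal J_k(t)$, where $\mathcal J_k$ is a
Bessel function. We use two standard facts \cite{DLMF}. For each fixed $\delta>0$,
the sum of $|\mathcal J_k(t)|$ over $k\ge(1+\delta)t$ is exponentially small in
$t$. Also, $\mathcal J_{\lfloor t\rfloor}(t)=\Theta(t^{-1/3})$.

The first fact gives $\deg_{\eps/2}(f)\le(1+o(1))t$. The second gives
$\deg_{O(1/t)}(f)\ge\lfloor t\rfloor$ for large $t$. By Theorems~\ref{th1}
and~\ref{th3}, each estimation task has query complexity $(s-1)^{(1/W+o(1))t}$.

\vspace{2mm}
\noindent{\bf Linear systems.}
Let $f(x)=1/(\kappa x)$, with the promise that the spectrum of $A$ lies in
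$\Lambda=\{x:1/\kappa\le|x|\le1\}$. The proof of Theorem~\ref{th2} respects this
promise when degrees are measured on $\Lambda$. The proof of Theorem~\ref{th1}
applies to any approximating polynomial $p$, with an extra factor polynomial in
$\max_{[-1,1]}|p|$. Put
\[
\tau=\frac{\kappa-1}{\kappa+1},\qquad
z(x)=\frac{1+\kappa^{-2}-2x^2}{1-\kappa^{-2}},\qquad
R(x)=\frac{T_n(z(x))}{T_n(z(0))}.
\]
Then $R(0)=1$, $|R|\le1$ on $[-1,1]$, and $|R|\le2\tau^n$ on $\Lambda$. The
polynomial $p=(1-R)/(\kappa x)$ has degree $2n-1$ and error at most $2\tau^n$ on
$\Lambda$. By Markov's inequality, $|p|\le4n^2$ on $[-1,1]$.

Conversely, suppose that $p$ has degree $d$ and error $\eps$ on $\Lambda$. The even
part of $1-\kappa xp$ equals $1$ at $0$ and is bounded by $\kappa\eps$ on
$\Lambda$. The extremal property of Chebyshev polynomials gives
$\kappa\eps\ge\tau^{(d+1)/2}$.

The degree is therefore $(1+o(1))\kappa\ln(1/\eps)$ when $\kappa\to\infty$ and
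$\ln\kappa=o(\ln(1/\eps))$. If also $s\to\infty$, the two bounds give query
complexity $(1/\eps)^{(1/W+o(1))\kappa\ln s}$ for each of the five tasks.

\end{document}
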